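\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\aisle}{aisle}
\DeclareMathOperator{\Loc}{Loc}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\Sqc}{S_{\mathrm{qc}}}
\newcommand{\Dcoh}{D^b_{\mathrm{coh}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
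\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}

\title{Classifying all tensor $t$-structures up to equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$t$-structures, perversities, local complete intersections, Vop\v{e}nka's principle}
\subjclass[2020]{14F08 (primary), 13D09, 18G80, 14B05, 03E55}

\begin{document}

\begin{abstract}
We classify all tensor $t$-structures on the derived category of a finite dimensional Noetherian scheme up to equivalence in the sense of Neeman. No compact generation is assumed. The classes correspond to arbitrary functions from the scheme to $\ZZ\cup\{\pm\infty\}$, modulo bounded difference. For local complete intersections the classification extends to the homotopy category of injectives, and these are exactly the schemes for which every tensor $t$-structure on that category is glued along Krause's recollement. Inside one equivalence class the picture depends on set theory: over a polynomial ring in $150$ variables over a field, every cocomplete preaisle is an aisle if, and only if, Vop\v{e}nka's principle holds.
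\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{What is known}

Let $X$ be a Noetherian scheme. Neeman's theorem \cite{Nee92}, globalized in \cite{AJS04}, matches \emph{all} localizing $\otimes$-ideals of $\Dqc(X)$ with subsets of $X$. The compactly generated ones correspond to the specialization closed subsets.

The second statement has a counterpart for $t$-structures. Compactly generated tensor $t$-structures correspond to Thomason filtrations \cite{AJS10,DS23}, and in the affine case these account for all homotopically smashing ones \cite{HN21}. Hrbek, Lank, Le Gros and Pavon \cite{HLLP26}, extending work of Takahashi \cite{Tak23}, used proxy smallness to treat local complete intersections. Their results describe the compactly generated tensor $t$-structures on the homotopy category of injectives $K(\Inj X)$.

A counterpart of the first statement meets two obstacles. Stanley showed that $D(\ZZ)$ already has a proper class of $t$-structures \cite{Sta10}. Moreover, it is unclear whether a subcategory with the closure properties of an aisle is an aisle. This problem is raised in \cite[\S 1]{AJS03}. Casacuberta, Guti\'errez and Rosick\'y \cite{CGR14} proved that the answer is yes under Vop\v{e}nka's principle, a large cardinal axiom, and asked whether such an axiom is needed.

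\subsection{What we do}

We prove an analogue of Neeman's theorem for arbitrary tensor $t$-structures, and extend it to $K(\Inj X)$ for local complete intersections.

\subsubsection{Overview}

Following Neeman (see e.g.\ \cite{Nee24}), preaisles $\cU$ and $\cU'$ are \textbf{equivalent} if $\cU[n]\subseteq\cU'$ and $\cU'[n]\subseteq\cU$ for some $n\geq0$. Two $t$-structures are equivalent if their aisles are. We first show that both obstacles disappear after passing to equivalence classes. Next, we show that the second obstacle does occur, already in the class of the standard aisle on affine space. Lastly, we bring in the singularities of $X$.

\subsubsection{Structural result}

A \textbf{perversity} is any function $p\colon X\to\ZZ\cup\{\pm\infty\}$. Perversities $p$ and $q$ are \textbf{equivalent} if $p\leq q+n$ and $q\leq p+n$ for some integer $n$. A cocomplete $\otimes$-preaisle $\cU$ of $\Dqc(X)$ has the perversity
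\[
p_\cU(x)=\sup\{n\in\ZZ\mid k(x)[-n]\in\cU\}.
\]
Write $\Gamma_x$ for the local cohomology complex of $\cO_X$ at $x$. To a perversity $p$ we attach
\begin{align*}
\cU^{\min}_p&=\{E\mid \sup(E\otimes\Gamma_x)\leq p(x)\text{ for all }x\in X\},\\
\cU^{\max}_p&=\{E\mid \sup(E\otimes k(x))\leq p(x)\text{ for all }x\in X\}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $X$ be a Noetherian scheme and $p$ be a perversity on $X$.
\begin{enumerate}
\item Both $\cU^{\min}_p$ and $\cU^{\max}_p$ are $\otimes$-aisles. A cocomplete $\otimes$-preaisle $\cU$ has perversity $p$ if, and only if, $\cU^{\min}_p\subseteq\cU\subseteq\cU^{\max}_p$.
\item For $n\geq0$, one has $\cU^{\max}_p[n]\subseteq\cU^{\min}_p$ if, and only if, $n\geq\dim\cO_{X,x}$ for every $x$ with $p(x)\in\ZZ$.
\item The assignment $\cU\mapsto p_\cU$ induces a surjection
\[
\frac{\{\text{tensor $t$-structures on }\Dqc(X)\}}{\text{equivalence}}
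\longrightarrow
\frac{\{\text{perversities on }X\}}{\text{equivalence}}.
\]
It is a bijection if, and only if, $X$ has finite Krull dimension.
\end{enumerate}
\end{theorem}

For affine $X$ the tensor condition is automatic, so this concerns every $t$-structure. If $p$ takes only the values $\pm\infty$, then (2) holds with $n=0$, and we recover Neeman's theorem. Our proof follows the pattern of his and keeps track of degrees. As a consequence, in finite dimension every smashing tensor $t$-structure is equivalent to a compactly generated one (Corollary~\ref{cor:smashing}).

The closest earlier use of arbitrary perversities is by Herbera, Hrbek and Le Gros \cite{HHLG26}, who show that they classify the semi-Bousfield classes on a regular scheme. Those classes are closed under negative shifts and always form a set. They generalize the coaisles of compactly generated $t$-structures, whereas we deal with arbitrary aisles.

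\subsubsection{Existence of truncations}

By Theorem~\ref{thm:main}, in finite dimension every cocomplete $\otimes$-preaisle is equivalent to an aisle. The next result concerns whether it is an aisle itself.

\begin{theorem}\label{thm:VP}
Let $X$ be a Noetherian scheme.
\begin{enumerate}
\item If $\dim X\leq1$, then every cocomplete $\otimes$-preaisle of $\Dqc(X)$ is an aisle.
\item If $X$ is defined over a field and $\dim X\geq150$, then the following are equivalent:
\begin{enumerate}
\item every cocomplete $\otimes$-preaisle of $\Dqc(X)$ is an aisle
\item every cocomplete $\otimes$-preaisle equivalent to $\Dqc^{\leq0}(X)$ is an aisle
\item Vop\v{e}nka's principle holds.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus the axiom used in \cite{CGR14} is necessary even for polynomial rings, whose localizing subcategories involve no set theory at all. See \cite{CG24} for a related necessity result on subcategories closed under products and fibers in homotopy theory. The bound $150$ is not optimized, and we do not know what happens in dimensions $2$ to $149$.

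The main ingredient is Proposition~\ref{prop:window}. It sends representations of a surface group into the derived category of a commutative local ring, in such a way that a coproduct preserving functor recovers them, up to multiplicity, in two consecutive cohomological degrees.

\subsubsection{Characterization \& classification}

The category $\Dqc(X)$ acts on $K(\Inj X)$, and Krause's recollement decomposes the latter into $\Dqc(X)$ and the big singularity category $\Sqc(X)$. See \S\ref{sec:recollement} for the notation.

\begin{theorem}\label{thm:lci}
A Noetherian scheme $X$ is a local complete intersection if, and only if, every tensor $t$-structure on $K(\Inj X)$ is glued along Krause's recollement. In this case, $\cA\mapsto(Q\cA,\cA\cap\Sqc(X))$ is an order isomorphism between
\begin{enumerate}
\item cocomplete $\odot$-preaisles of $K(\Inj X)$, and
\item pairs consisting of a cocomplete $\otimes$-preaisle of $\Dqc(X)$ and a localizing submodule of $\Sqc(X)$.
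\end{enumerate}
\end{theorem}

For compactly generated $t$-structures, the gluing statement is due to \cite{HLLP26}. The `if' direction is deduced from that work, and rests on a theorem of Pollitz \cite{Pol19}. Combining Theorems~\ref{thm:main} and~\ref{thm:lci} with Stevenson's classification over local rings \cite{Ste14} gives the following. Set $c(x)=\operatorname{edim}\cO_{X,x}-\dim\cO_{X,x}$ and $\mathbb{P}^{-1}=\emptyset$.

\begin{theorem}\label{thm:classification}
Let $X$ be a Noetherian local complete intersection scheme of finite Krull dimension. There is a bijection between
\begin{enumerate}
\item equivalence classes of tensor $t$-structures on $K(\Inj X)$, and
\item pairs consisting of an equivalence class of perversities on $X$ and a subset of $\coprod_{x\in X}\mathbb{P}^{c(x)-1}_{k(x)}$.
\end{enumerate}
\end{theorem}

In \cite[Theorems 1.3 and 1.5]{HLLP26} the perversity is monotone, the subset is specialization closed, and the two are tied by a support condition. All three restrictions disappear once compact generation is dropped.

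\subsection*{Notation}

Throughout, $X$ is a Noetherian scheme, and we identify $\Dqc(X)$ with $D(\operatorname{Qcoh}X)$. Its derived tensor product is written $\otimes$. For a complex $E$, we set $\sup E=\sup\{n\mid H^n(E)\neq0\}$, so that $\sup 0=-\infty$. Subcategories are strictly full. Statements about all subcategories are understood in G\"odel--Bernays set theory with choice.

\section{Preliminaries}

\subsection{Preaisles}

Let $\mathcal T$ be $\Dqc(X)$, $K(\Inj X)$, or the derived category of a ring. A \textbf{cocomplete preaisle} of $\mathcal T$ is a subcategory closed under $[1]$, extensions, and coproducts. It is then closed under cones and direct summands. Being closed under cones and coproducts, it is also closed under homotopy colimits in the standard enhancement. It is an \textbf{aisle} if its inclusion has a right adjoint, and aisles correspond bijectively to $t$-structures.

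For a set of objects $\mathcal S$, let $\aisle(\mathcal S)$ be the smallest cocomplete preaisle containing $\mathcal S$. It is an aisle \cite[Theorem 2.3]{Nee21}. Let $\Loc(\mathcal S)$ be the smallest localizing subcategory containing $\mathcal S$. Preimages of cocomplete preaisles under an exact coproduct preserving functor $F$ are cocomplete preaisles. Hence $F(\aisle(\mathcal S))\subseteq\aisle(F\mathcal S)$, which we use without comment.

A cocomplete preaisle $\cU$ of $\Dqc(X)$ is a \textbf{$\otimes$-preaisle} if $\Dqc^{\leq0}(X)\otimes\cU\subseteq\cU$. A $t$-structure is \textbf{tensor} if its aisle has this property. Over a commutative ring $R$ the condition is automatic, because $D^{\leq0}(R)=\aisle(R)$.

\subsection{Local cohomology}

For $x\in X$, let $j_x\colon\Spec\cO_{X,x}\to X$ be the canonical morphism and put $h(x)=\dim\cO_{X,x}$. The functor $\mathbf{R}j_{x*}$ preserves coproducts, and it is $t$-exact on complexes with $\fm_x$-power torsion cohomology. We use it to view such complexes on $X$, and call them \textbf{$x$-torsion}. Examples are the residue field $k(x)$, its injective hull $E(x)$, and $\Gamma_x=\RG_{\fm_x}(\cO_{X,x})$.

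Grothendieck's vanishing and nonvanishing theorems give $\sup\Gamma_x=h(x)$. By the projection formula, $E\otimes\Gamma_x\cong\RG_{\fm_x}(E_x)$, and $E\otimes k(x)$ is a coproduct of shifts of $k(x)$. For $y\neq x$, we have
\begin{equation}\label{eq:tensor}
\Gamma_x\otimes k(x)\cong k(x),\quad \Gamma_x\otimes\Gamma_x\cong\Gamma_x,\quad \Gamma_x\otimes k(y)=0=\Gamma_x\otimes\Gamma_y.
\end{equation}

\begin{lemma}\label{lem:torsion}
An $x$-torsion complex $E$ belongs to $\aisle(k(x)[-n]\mid n\leq\sup E)$.
\end{lemma}

\begin{proof}
We may work over $(R,\fm,k)=\cO_{X,x}$. As $E$ is the homotopy colimit of its truncations $\tau^{\leq n}E$, we may assume $\sup E=0$. Let $U\to E\to V\to U[1]$ be the truncation triangle for $\aisle(k)$. Both $U$ and $V$ have torsion cohomology concentrated in degrees $\leq0$.

The Koszul complex $K\in D^{\leq0}(R)$ on generators of $\fm$ has cohomology of finite length, so it lies in $\aisle(k)$. Hence $H^i\mathbf{R}\!\Hom(K,V)=0$ for $i\leq0$. The complex $\mathbf{R}\!\Hom(K,V)$ is obtained from $V$ by repeatedly taking the fiber of multiplication by an element of $\fm$. Such an element is never injective on a nonzero torsion module, so nonvanishing of $H^i$ survives each step. Thus $V=0$.
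\end{proof}

\begin{lemma}\label{lem:local_global}
We have $\cO_X\in\aisle(\Gamma_x\mid x\in X)$.
\end{lemma}

\begin{proof}
Since $X$ is Noetherian, there is a continuous well ordered chain of specialization closed subsets $Z_\alpha$, from $\emptyset$ to $X$, which adds one point at each step. Let $I$ be an injective resolution of $\cO_X$ in $\operatorname{Qcoh}X$. The subcomplexes $\Gamma_{Z_\alpha}I$ of sections supported in $Z_\alpha$ form a continuous filtration of $I$. If $Z_{\alpha+1}=Z_\alpha\sqcup\{x\}$, then the corresponding quotient is $\Gamma_{\fm_x}(I_x)$, which represents $\Gamma_x$. Unions of chains of subcomplexes are homotopy colimits, so the claim follows by transfinite induction.
\end{proof}

\subsection{Krause's recollement}\label{sec:recollement}

We refer to \cite{Kra05} and \cite[\S 2]{HLLP26}. Put $\cK=K(\Inj X)$. The canonical functor $Q\colon\cK\to\Dqc(X)$ has a fully faithful left adjoint $Q_\lambda$ and a fully faithful right adjoint $Q_\rho$. The latter identifies $\Dcoh(X)$ with the compact objects of $\cK$, and these generate $\cK$. The kernel of $Q$ is $\Sqc(X)$. Each $E\in\cK$ lies in a functorial triangle
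\begin{equation}\label{eq:triangle}
Q_\lambda QE\to E\to LE\to Q_\lambda QE[1],
\end{equation}
where $E\to LE$ is the universal map to an object of $\Sqc(X)$. The functor $L$ is exact and preserves coproducts. An aisle $\cA$ of $\cK$ is glued from $t$-structures on $\Sqc(X)$ and $\Dqc(X)$ exactly when $Q_\lambda Q\cA\subseteq\cA$ \cite[1.4.12]{BBD82}.

The action of perfect complexes on $\Dcoh(X)$ extends by ind-completion to an action $\odot$ of $\Dqc(X)$ on $\cK$. One has $Q(F\odot E)\cong F\otimes QE$, so $\Sqc(X)$ is a submodule. The image of $Q_\lambda$ is generated by the perfect complexes, so it is a submodule too. Consequently, $L$ and $Q_\lambda$ commute with the action.

A cocomplete preaisle $\cA$ of $\cK$ is a \textbf{$\odot$-preaisle} if $\Dqc^{\leq0}(X)\odot\cA\subseteq\cA$, and tensor $t$-structures on $\cK$ are defined accordingly. The smallest cocomplete $\otimes$- or $\odot$-preaisle containing a given set of objects is an aisle \cite[Lemmas 2.6 and 2.8]{HLLP26}.

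\section{\texorpdfstring{$\otimes$}{Tensor}-preaisles and perversities}

We now prove Theorem~\ref{thm:main} and draw some consequences. The first lemma is a form of the comparison between width and local cohomology, cf.\ \cite{FI03}.

\begin{lemma}\label{lem:width}
For $E\in\Dqc(X)$ and $x\in X$, we have
\[
\sup(E\otimes k(x))\leq\sup(E\otimes\Gamma_x)\leq\sup(E\otimes k(x))+h(x).
\]
\end{lemma}

\begin{proof}
The first inequality follows from $k(x)\cong\Gamma_x\otimes k(x)$. By Lemma~\ref{lem:torsion}, $\Gamma_x[h(x)]\in\aisle(k(x))$. So $E\otimes\Gamma_x[h(x)]\in\aisle(E\otimes k(x))$, which gives the second.
\end{proof}

\begin{proposition}\label{prop:generators}
For any perversity $p$, we have
\[
\cU^{\min}_p=\aisle(k(x)[-n]\mid n\leq p(x)),\qquad
\cU^{\max}_p=\aisle(\Gamma_x[-n]\mid n\leq p(x)),
\]
where $x$ ranges over $X$ and $n$ over $\ZZ$.
\end{proposition}

\begin{proof}
The left sides are cocomplete $\otimes$-preaisles, and contain the listed objects by \eqref{eq:tensor}. Conversely, let $E$ belong to one of the left sides. By Lemma~\ref{lem:local_global}, it suffices to show that each $F=E\otimes\Gamma_x$ belongs to the corresponding right side. In the first case this is Lemma~\ref{lem:torsion}.

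In the second case we work over $(R,\fm,k)=\cO_{X,x}$. If $p(x)=-\infty$, then $F=0$ by Lemma~\ref{lem:width}. If $p(x)=\infty$, we use that $F\in\Loc(\Gamma_x)$. Otherwise, we may shift so that $p(x)=0$, and then $F\otimes k\in D^{\leq0}(R)$.

Let $K_n\in D^{\leq0}(R)$ be the Koszul complex on the $n$-th powers of a set of generators of $\fm$. Then $K_n\in\aisle(k)$, and the cone of $K_{n+1}\to K_n$ lies in $\aisle(k[1])$. So the tower $(F\otimes K_n)_n$ lies in $D^{\leq0}(R)$, and its maps are surjective on $H^0$. Its homotopy limit, the derived completion $\widehat F$, therefore lies in $D^{\leq0}(R)=\aisle(R)$. Completion does not change local cohomology \cite{DG02}. Hence $F\cong\Gamma_x\otimes\widehat F\in\aisle(\Gamma_x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Both categories are $\otimes$-aisles by Proposition~\ref{prop:generators}. Both have perversity $p$ by \eqref{eq:tensor} and the vanishing of $k(x)\otimes k(y)$ for $x\neq y$. Hence so does everything between them.

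Suppose that $p_\cU=p$. Then $\cU$ contains the generators of $\cU^{\min}_p$. If $E\in\cU$ and $H^n(E\otimes k(x))\neq0$, then $k(x)[-n]$ is a direct summand of $E\otimes k(x)\in\cU$, and so $n\leq p(x)$. Thus $\cU\subseteq\cU^{\max}_p$.

(2) The condition is sufficient by Lemma~\ref{lem:width}. Conversely, let $p(x)\in\ZZ$. Then $\Gamma_x[-p(x)]\in\cU^{\max}_p$. If its $n$-th shift lies in $\cU^{\min}_p$, then $h(x)+p(x)-n\leq p(x)$.

(3) An inclusion $\cU[n]\subseteq\cU'$ gives $p_\cU\leq p_{\cU'}+n$. So the map is well defined, and it is surjective by (1). Let $d=\dim X$ be finite. If $p_\cU\leq p_{\cU'}+n$, then (1) and (2) give
\[
\cU[n+d]\subseteq\cU^{\max}_{p_{\cU'}}[d]\subseteq\cU^{\min}_{p_{\cU'}}\subseteq\cU',
\]
which proves injectivity. If $\dim X$ is infinite, then $\cU^{\min}_0$ and $\cU^{\max}_0$ are inequivalent by (2).
\end{proof}

For bounded coherent complexes, the next statement holds without the shift; cf.\ \cite[Lemma 3.5]{HLLP26}. For arbitrary complexes the shift is optimal, by Theorem~\ref{thm:main}(2).

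\begin{corollary}
Let $d=\dim X$ be finite and $E,F\in\Dqc(X)$. If $\sup(F\otimes k(x))\leq\sup(E\otimes k(x))$ for all $x\in X$, then $F[d]$ belongs to the $\otimes$-aisle generated by $E$.
\end{corollary}

\begin{proof}
If $p$ is the perversity of that aisle, then $E\in\cU^{\max}_p$. Hence $F\in\cU^{\max}_p$ and $F[d]\in\cU^{\min}_p$.
\end{proof}

\begin{corollary}\label{cor:smashing}
Let $\dim X$ be finite and $\cU$ be a $\otimes$-aisle of $\Dqc(X)$. If $\cU^\perp=\{V\mid\Hom(\cU,V)=0\}$ is closed under coproducts, then $\cU$ is equivalent to a compactly generated $\otimes$-aisle.
\end{corollary}

\begin{proof}
Put $p=p_\cU$. Let $y\in\overline{\{x\}}$ and let $n>p(y)$ be an integer. For $U\in\cU$, the group $\Hom(U,k(y)[-n])$ is dual to $H^n(U\otimes k(y))=0$. So $k(y)[-n]\in\cU^\perp$. Write $E(y)$ as the union of a sequence of $\cO_{X,y}$-modules $E_i$ of finite length. The exact sequence
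\[
0\to\textstyle\bigoplus_iE_i\to\bigoplus_iE_i\to E(y)\to0
\]
shows that $E(y)[-n-1]\in\cU^\perp$. Since $\Hom(k(x),E(y))\neq0$, we get $p(x)\leq n$. Therefore $p(x)\leq p(y)+1$.

It follows that $q(y)=\sup\{p(x)\mid y\in\overline{\{x\}}\}$ satisfies $p\leq q\leq p+1$. The sets $\phi(n)=\{y\mid q(y)\geq n\}$ form a Thomason filtration. The complexes $E$ with $\operatorname{supp}H^n(E)\subseteq\phi(n)$ for all $n$ form a compactly generated $\otimes$-aisle \cite[Theorem 4.11]{DS23}. Its perversity is $q$, so Theorem~\ref{thm:main}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:VP}(1)]
Let $\cU$ have perversity $p$. By Theorem~\ref{thm:main}, $\cU^{\max}_p[1]\subseteq\cU\subseteq\cU^{\max}_p$. Let $\mathcal H$ be the heart of $\cU^{\max}_p$ and put $\mathcal T=\cU\cap\mathcal H$. Then $\cU$ consists of the objects of $\cU^{\max}_p$ whose zeroth cohomology in $\mathcal H$ belongs to $\mathcal T$. Since $\mathcal H[1]\subseteq\cU$, the class $\mathcal T$ is closed under quotients, as well as extensions and coproducts, in $\mathcal H$.

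As $\cU^{\max}_p$ is generated by a set, $\mathcal H$ is locally presentable \cite[\S 1.4.4]{Lur17}, and hence well powered. So $\mathcal T$ is a torsion class, and $\cU$ is the aisle of the associated tilt \cite[\S I.2]{HRS96}.
\end{proof}

\section{Preaisles which are not aisles}

The aim here is Theorem~\ref{thm:VP}(2). Fix a prime field $k$. Derived tensor products over rings are marked explicitly in this section.

\subsection{Group representations in \texorpdfstring{$D(R)$}{D(R)}}

We start with an affine chart of a small resolution. Let
\[
A_0=k[v_j,\,y_iv_j\mid 1\leq i\leq4,\ 1\leq j\leq3]\ \subseteq\ A_1=k[y_1,\dots,y_4,v_1,v_2,v_3].
\]
Then $A_0$ is the coordinate ring of the $5\times3$ matrices of rank at most one. It is Cohen--Macaulay of dimension $7$ \cite{HE71}. Let $T_0$ be the polynomial ring on the $15$ matrix entries, which surjects onto $A_0$. Write $A_i^\vee$ for the graded $k$-dual of $A_i$. There is a surjection $A_1^\vee\to A_0^\vee$.

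\begin{lemma}\label{lem:chart}
We have $\sup(A_0^\vee\lotimes_{T_0}A_1)\leq-4$ and $\sup(A_1^\vee\lotimes_{T_0}(A_1/A_0))\leq-3$.
\end{lemma}

\begin{proof}
Let $\fm$ be the irrelevant ideal of $T_0$ and $\omega$ be the canonical module of $A_0$. Local duality gives $A_0^\vee\cong\RG_\fm(\omega)[7]$. Since $\fm A_1=(v_1,v_2,v_3)$, the first complex is
\[
\omega\lotimes_{T_0}\RG_{(v)}(A_1)[7],
\]
which lies in degrees $\leq3-7$.

Likewise, $A_1^\vee\cong\RG_{(y,v)}(A_1)[7]$. A monomial lies in $A_0$ exactly when its degree in $y$ is at most its degree in $v$. So the matrix entries $v_j$ act locally nilpotently on $A_1/A_0$. The second complex is therefore
\[
\RG_{(y)}(A_1)\lotimes_{T_0}(A_1/A_0)[7],
\]
which lies in degrees $\leq4-7$.
\end{proof}

We place one copy of this configuration at each vertex of a surface.

\begin{setup}\label{setup:surface}
Let $M$ be a simplicial complex with $10$ vertices which triangulates the closed orientable surface of genus $3$ \cite{JR80}. Order its vertex set $I$. Let $\widetilde M$ be the universal cover, which is contractible. Let $G$ be the group of deck transformations, and put $\Lambda=kG$. For a simplex $\sigma$ of $\widetilde M$, let $\bar\sigma\subseteq I$ be the vertex set of its image. The order on $I$ orients every simplex.

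Let $T=\bigotimes_{i\in I}T_0$, a polynomial ring in $150$ variables. Choose a map $F_0\to F_1$ of free $T_0$-resolutions lifting $A_0\subseteq A_1$. For $\rho\subseteq I$, form the tensor products over $k$
\[
P_\rho=\bigotimes_{i\in\rho}F_1\otimes\bigotimes_{i\notin\rho}F_0,
\qquad
C_\rho=\bigotimes_{i\in\rho}A_1^\vee\otimes\bigotimes_{i\notin\rho}A_0^\vee.
\]
For $\rho\subseteq\rho'$ there are $T$-linear maps $P_\rho\to P_{\rho'}$ and $C_{\rho'}\to C_\rho$. Combining these with the simplicial coboundary and boundary, we obtain total complexes
\[
\mathbf P=\bigoplus_\tau P_{\bar\tau}[-\dim\tau],
\qquad
\mathbf B=\bigoplus_\sigma C_{\bar\sigma}[\dim\sigma].
\]
Both sums run over the nonempty simplices of $\widetilde M$. The group $G$ acts $T$-linearly on both by permuting the summands. We regard $\mathbf B$ as a complex of left $\Lambda$-modules and, using inversion, $\mathbf P$ as a complex of right $\Lambda$-modules.
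\end{setup}

Call a map of complexes \textbf{good} if its cone has cohomology only in degrees $\leq-3$. A good map becomes a quasi-isomorphism after applying the standard truncation $\tau^{\geq-1}$.

\begin{lemma}\label{lem:zigzag}
There is a zigzag of good maps of complexes of $T[G\times G]$-modules between $\mathbf B\otimes_T\mathbf P$ and $\Lambda\otimes_k(C_\emptyset\otimes_TP_\emptyset)$, where $\Lambda$ is the diagonal bimodule.
\end{lemma}

\begin{proof}
The complex $Z_0=\mathbf B\otimes_T\mathbf P$ is assembled from the pieces
\[
(C_{\bar\sigma}\otimes_TP_{\bar\tau})[\dim\sigma-\dim\tau].
\]
Each $C_{\bar\sigma}\otimes_TP_{\bar\tau}$ is a tensor product over $k$ of ten complexes in degrees $\leq0$. The dimensions of $\sigma$ and $\tau$ give a finite filtration, so bounds on cohomology may be checked on the pieces.

\emph{Step 1.} The differential shrinks $\sigma$ and enlarges $\tau$. Hence the pieces with $\bar\tau\not\subseteq\bar\sigma$ form a subcomplex. Each of them has a tensor factor $A_0^\vee\lotimes_{T_0}A_1$. Since $\dim\tau\leq2$, Lemma~\ref{lem:chart} shows that this subcomplex has cohomology in degrees $\leq-2$. So the map from $Z_0$ to the quotient $Z_1$ is good.

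\emph{Step 2.} Define $Z_2$ in the same way as $Z_1$, with every $P_{\bar\tau}$ replaced by $P_\emptyset$. For $\bar\tau\subseteq\bar\sigma$, the map $C_{\bar\sigma}\otimes_TP_\emptyset\to C_{\bar\sigma}\otimes_TP_{\bar\tau}$ is a composite of maps that change one factor each. The cone of such a map has a tensor factor $A_1^\vee\lotimes_{T_0}(A_1/A_0)$. Also, $\dim\sigma\geq\dim\tau$. By Lemma~\ref{lem:chart}, the map $Z_2\to Z_1$ is good.

\emph{Step 3.} Fix $\sigma$. The simplices $\tau$ with $\bar\tau\subseteq\bar\sigma$ are the faces of the pairwise disjoint simplices $g\sigma$, where $g\in G$. The cohomology of a simplex is spanned by the sum of its vertices. So we obtain a quasi-isomorphism
\[
Z_3=\bigoplus_{g\in G}\mathbf B\otimes_TP_\emptyset\longrightarrow Z_2
\]
by mapping the $\sigma$-component of the $g$-th summand diagonally to the pieces $(\sigma,w)$, where $w$ runs over the vertices of $g\sigma$. This commutes with passing to a face $\sigma'$ of $\sigma$, because the pieces $(\sigma',w)$ with $\bar w\not\subseteq\bar\sigma'$ are zero in $Z_2$.

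An element $(g_1,g_2)\in G\times G$ carries the $g$-th summand to the $(g_2gg_1^{-1})$-th. Thus $Z_3$ is induced from the diagonal subgroup, which acts on $\mathbf B\otimes_TP_\emptyset$ through $\mathbf B$.

\emph{Step 4.} It remains to show that the augmentation $\mathbf B\to C_\emptyset$ is good. Indeed, it is $T$-linear and $G$-invariant, and tensoring with $P_\emptyset$ and inducing then finishes the proof.

Goodness can be checked over $k$. Write $A_1^\vee=A_0^\vee\oplus K$, where $K$ is the kernel of $A_1^\vee\to A_0^\vee$. Then $C_\rho=\bigoplus_{\nu\subseteq\rho}K_\nu$, where $K_\nu$ has the factor $K$ at the elements of $\nu$ and $A_0^\vee$ elsewhere. The maps $C_{\rho'}\to C_\rho$ are the projections. Hence
\[
\mathbf B=\bigoplus_{\nu\subseteq I}K_\nu\otimes_kB_\nu,
\]
where $B_\nu$ is the quotient of the chain complex of $\widetilde M$ spanned by the simplices with $\bar\sigma\supseteq\nu$. The complex $B_\emptyset$ resolves $k$, and $K_\emptyset=C_\emptyset$. For $\nu\neq\emptyset$, the complex $B_\nu$ is a direct sum over the simplices lying over $\nu$. Each summand computes the local homology of the surface $\widetilde M$ at an interior point of that simplex. So $B_\nu$ has cohomology only in degree $-2$, and the augmentation is good.
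\end{proof}

\begin{proposition}\label{prop:window}
Let $R$ be a Noetherian local $k$-algebra of dimension $150$. There are exact coproduct preserving functors
\[
D(\Lambda)\xrightarrow{\ \Psi\ }D(R)\xrightarrow{\ \Phi\ }D(\Lambda)
\]
and a complex $W\in D^{\leq0}(k)$ with $H^0(W)\neq0$ such that:
\begin{enumerate}
\item $\Psi(D^{\leq0}(\Lambda))\subseteq D^{\leq2}(R)$ and $\Phi(D^{\leq0}(R))\subseteq D^{\leq0}(\Lambda)$
\item $\tau^{\geq-1}\Phi\Psi(V)\cong\tau^{\geq-1}(V\otimes_kW)$, naturally in $V\in D^{\leq0}(\Lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Send the variables $z_1,\dots,z_{150}$ of $T$ to a system of parameters of $R$. Define
\[
\Psi(V)=R\lotimes_T\mathbf P\lotimes_\Lambda V,\qquad
\Phi(E)=\mathbf B\lotimes_TE,\qquad
W=(C_\emptyset\otimes_TP_\emptyset)\lotimes_TR.
\]
Then (1) is clear. Since $\mathbf P$ is a bounded above complex of free $T$-modules, $\Phi\Psi(V)$ is obtained from $\mathbf B\otimes_T\mathbf P$ by applying $-\lotimes_TR$ and $-\lotimes_\Lambda V$. For $V\in D^{\leq0}(\Lambda)$, both operations preserve good maps. So (2) follows from Lemma~\ref{lem:zigzag}.

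Finally, $H^0(W)=C_\emptyset\otimes_TR$, and $C_\emptyset$ is a nonzero $(z)$-power torsion module. Choose a coefficient field $k'$ of $\widehat R$. Then $T_{(z)}\to k'[[z]]$ is faithfully flat. The finite extension $k'[[z]]\subseteq\widehat R$ splits as a map of $k'[[z]]$-modules, by the direct summand theorem in equal characteristic \cite{Hoc73}. Hence $C_\emptyset\otimes_T\widehat R\neq0$.
\end{proof}

\subsection{A proper class of representations}

Vop\v{e}nka's principle fails exactly when there is a proper class of graphs with no homomorphisms among them other than the identities \cite[Chapter 6]{AR94}. We linearize such a class. The counting argument for (1) below is adapted from Prze\'zdziecki \cite{Prz14}. Property (3) is a transfinite version of a familiar fact on orthogonal bricks \cite{Rin76}.

A module $Y$ is \textbf{filtered} by a class of modules if it is the union of a continuous well ordered chain of submodules $Y_\xi$, with $Y_0=0$ and every $Y_{\xi+1}/Y_\xi$ in that class.

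\begin{lemma}\label{lem:bricks}
If Vop\v{e}nka's principle fails, then there is a proper class of $\Lambda$-modules $S_\alpha$ such that:
\begin{enumerate}
\item $\operatorname{End}(S_\alpha)=k$, and $\Hom(S_\alpha,S_\beta)=0$ for $\alpha\neq\beta$
\item $\Ext^1(S_\alpha,S_\beta)\neq0$ for all $\alpha,\beta$
\item if $Y$ is filtered by these modules, then any nonzero map $S_\beta\to Y$ lands in some $Y_{\xi+1}$ and induces an isomorphism $S_\beta\to Y_{\xi+1}/Y_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\Delta_\alpha)$ be a proper class of graphs as above. Let $V_\alpha$ be the vector space whose basis is the set of sequences $b\colon\mathbb N\to\Delta_\alpha$ of vertices. It carries the following countably many operators:
\begin{itemize}
\item the zero operator
\item the projection onto the span of the sequences $b$ for which $(b_0,b_1)$ is an edge
\item $b\mapsto b\theta$, for each computable map $\theta\colon\mathbb N\to\mathbb N$.
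\end{itemize}
List them as $x_1,x_2,\dots$, independently of $\alpha$ and with $x_1=0$. This makes $V_\alpha$ a module over the free algebra $\Omega=k\langle x_1,x_2,\dots\rangle$.

The group $G$ surjects onto a free group of rank $3$. For an $\Omega$-module $V$, let the three free generators act on $\widetilde V=\bigoplus_{n\in\ZZ}V$ by the shift, by $1+e_{01}$, and by $1+\sum_{n\geq1}x_ne_{0n}$. Here the $e_{ij}$ are the matrix units. Every $e_{ij}$ and every $x_ne_{00}$ is then the action of an element of $\Lambda$ which does not depend on $V$. So $V\mapsto\widetilde V$ is exact and fully faithful. Put $S_\alpha=\widetilde V_\alpha$.

Write $a\leq b$ if $a=b\theta$ for some computable $\theta$. This is a preorder on sequences. Any countable family has an upper bound with the same total image, obtained by interleaving along a computable bijection $\mathbb N^2\to\mathbb N$.

(1) Let $\varphi\colon V_\alpha\to V_\beta$ be $\Omega$-linear. If $b_n=b_{n'}$, then $b$ is fixed by the map $\theta$ that sends $n'$ to $n$ and fixes everything else. So $\varphi(b)$ is fixed too, and each sequence occurring in it has equal entries at $n$ and $n'$. Therefore
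\[
\varphi(b)=\sum_fc_{b,f}\,(f\circ b),
\]
a finite sum over maps $f\colon\operatorname{im}(b)\to\Delta_\beta$. For $a\leq b$, the sum for $a$ arises from the sum for $b$ by restricting each $f$. Thus the number of nonzero terms is monotone in $b$. Since countable families have upper bounds, it attains a maximum $m$, say at $b^0$.

Above $b^0$, restriction matches the nonzero terms bijectively and preserves their coefficients. The terms therefore glue to maps $f_1,\dots,f_m\colon\Delta_\alpha\to\Delta_\beta$, which are distinct on $\operatorname{im}(b^0)$. There are nonzero scalars $c_i$ with $\varphi(b)=\sum_ic_i\,(f_i\circ b)$ for all $b$. Given an edge $(u,u')$, apply the edge projection to $b=(u,u',b^0_0,b^0_1,\dots)$. The sequences $f_i\circ b$ are distinct, so each $(f_i(u),f_i(u'))$ is an edge. Hence each $f_i$ is a graph homomorphism, which proves (1).

(2) Let $x_1$ act on $V_\beta\oplus V_\alpha$ through a nonzero linear map $V_\alpha\to V_\beta$, and let the other $x_n$ act diagonally. This is a nonsplit extension, and it stays nonsplit under $V\mapsto\widetilde V$.

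(3) Let $\varphi\colon S_\beta\to Y$ be nonzero. Regard sequences as elements of the zeroth summand of $S_\beta$. They generate $S_\beta$. Let $\xi(b)$ be the least $\xi$ with $\varphi(b)\in Y_\xi$. It is zero or a successor, and it is monotone in $b$. By (1), it suffices to show that $\xi(b)$ attains a maximum.

Put $\theta_n(i)=\min(i,n)$. We claim that $\xi(b\theta_n)=\xi(b)$ for large $n$. Suppose $\xi(b)=\eta+1$. The image of $\varphi(b)$ in $Y_{\eta+1}/Y_\eta$ is fixed by $e_{00}$, so it is a nonzero linear combination of finitely many sequences. These remain distinct after composing with $\theta_n$ for large $n$, which proves the claim.

If there is no maximum, choose $b^1\leq b^2\leq\cdots$ with $\xi(b^j)$ strictly increasing, and let $b$ interleave them. Choose $n$ as in the claim. The sequence $b\theta_n$ is eventually constant, and its image lies in $\operatorname{im}(b^j)$ for some $j$. So $b\theta_n\leq b^j$. This gives the contradiction
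\[
\xi(b)=\xi(b\theta_n)\leq\xi(b^j)<\xi(b^{j+1})\leq\xi(b).\qedhere
\]
\end{proof}

Remove one module from this class and call it $N$. From now on, indices refer to the remaining modules. The next lemma is a variant of the construction in \cite{ET01}.

\begin{lemma}\label{lem:envelope}
For any set $J$ of indices, there is a $\Lambda$-module $N_J\supseteq N$ such that $N_J/N$ is filtered by $\{S_\alpha\mid\alpha\in J\}$ and $\Hom(S_\alpha,N_J)=0=\Ext^1(S_\alpha,N_J)$ for all $\alpha\in J$.
\end{lemma}

\begin{proof}
Choose a regular cardinal $\kappa$ such that $\Ext^1(S_\alpha,-)$ commutes with $\kappa$-filtered colimits for all $\alpha\in J$. Starting from $N$, we build a continuous chain in $\kappa$ rounds. At the start of a round, well order the classes in $\Ext^1(S_\alpha,N')$ for all $\alpha\in J$, where $N'$ is the module built so far. Run through this list. Whenever a class still has nonzero image over the current module, pass to the extension defined by that image.

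The union $N_J$ has $\Ext^1(S_\alpha,N_J)=0$ by the choice of $\kappa$. By Lemma~\ref{lem:bricks}(3), a nonzero map $S_\alpha\to N_J$ would either be an isomorphism onto $N$ or split one of the steps. Neither is possible.
\end{proof}

\subsection{Result}

\begin{proof}[Proof of Theorem~\ref{thm:VP}(2)]
Under Vop\v{e}nka's principle, every cocomplete preaisle in the homotopy category of a stable combinatorial model category is an aisle \cite[\S 3]{CGR14}. This applies to $D(\operatorname{Qcoh}X)$, so (c) implies (a). Clearly, (a) implies (b). We assume that (c) fails and contradict (b).

Let $k$ be the prime field of the base field, and choose $x\in X$ with $h(x)=150$. Apply Proposition~\ref{prop:window} to $\cO_{X,x}$. We compose $\Psi$ with $\mathbf{R}j_{x*}$ and $\Phi$ with the stalk at $x$, keeping the same names. This does not change $\Phi\Psi$.

For a set $J$ of indices, let $\cU_J$ be the smallest cocomplete $\otimes$-preaisle containing $\Dqc^{\leq-2}(X)$ and the objects $\Psi(S_\alpha)$ with $\alpha\in J$. Put $\cU=\bigcup_J\cU_J$. Any set of objects of $\cU$ lies in a single $\cU_J$, so $\cU$ is a cocomplete $\otimes$-preaisle. It is equivalent to $\Dqc^{\leq0}(X)$, by Proposition~\ref{prop:window}(1) and the finite cohomological dimension of $\mathbf{R}j_{x*}$.

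We claim that
\begin{equation}\label{eq:orthogonal}
\Hom(\Phi E,N_J[i])=0\quad\text{for all }E\in\cU_J\text{ and }i\leq1.
\end{equation}
The objects $E$ with this vanishing are those whose stalk at $x$ lies in a certain cocomplete preaisle of $D(\cO_{X,x})$. So they form a cocomplete $\otimes$-preaisle. It contains $\Dqc^{\leq-2}(X)$ by Proposition~\ref{prop:window}(1). By Proposition~\ref{prop:window}(2), $\tau^{\geq-1}\Phi\Psi(S_\alpha)$ is a coproduct of copies of $S_\alpha$ and $S_\alpha[1]$. So it contains $\Psi(S_\alpha)$ for $\alpha\in J$, by Lemma~\ref{lem:envelope}. This proves the claim.

A split epimorphism $W\to k$ yields natural maps $\varepsilon_V\colon\Phi\Psi(V)\to V$ for all $V$ with cohomology in degrees $-1$ and $0$. Each $\tau^{\geq-1}\varepsilon_V$ is a split epimorphism.

Suppose that $\cU$ is an aisle, and let $U\to\Psi(N[1])$ be the truncation map. Then $U\in\cU_J$ for some set $J$. Choose $\beta\notin J$ and a nonzero map $e\colon S_\beta\to N[1]$. Since $\Psi(S_\beta)\in\cU$, the map $\Psi(e)$ factors through $U$. By naturality of $\varepsilon$, the composite
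\[
\Phi\Psi(S_\beta)\xrightarrow{\ \varepsilon\ }S_\beta\xrightarrow{\ e\ }N[1]\longrightarrow N_J[1]
\]
factors through $\Phi U$. So it vanishes by \eqref{eq:orthogonal}. Its target lies in $D^{\geq-1}(\Lambda)$ and $\tau^{\geq-1}\varepsilon$ splits, so $e$ maps to zero in $\Ext^1(S_\beta,N_J)$. Hence $e$ comes from $\Hom(S_\beta,N_J/N)$. This group is zero by Lemma~\ref{lem:bricks}, because $\beta\notin J$. We have reached a contradiction.
\end{proof}

\section{Characterization}

We turn to $\cK=K(\Inj X)$ and Theorem~\ref{thm:lci}. The arguments of \cite{HLLP26} apply to compact objects. To reach all objects, we use cohomology operators that are natural on unbounded complexes of injectives.

\subsection{Complexes supported at a point}

Let $\cK_x\subseteq\cK$ consist of the objects isomorphic to a complex of direct sums of copies of $E(x)$. It is the homotopy category of injectives of the category of $\fm_x$-power torsion modules, and so it depends only on $\widehat\cO_{X,x}$. By \cite[Proposition 2.3]{Kra05}, $\cK_x=\Loc(Q_\rho k(x))$. The following is standard, cf.\ \cite{Ste14}.

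\begin{lemma}\label{lem:Kx}
We have $\Gamma_x\odot\cK\subseteq\cK_x$. If $A\in\cK_x$, then $\Gamma_x\odot A\cong A$, and $\Gamma_y\odot A=0$ for $y\neq x$. Every localizing subcategory of $\cK_x$ is a submodule.
\end{lemma}

\begin{proof}
Let $M,M'\in\Dcoh(X)$. By the definition of $\odot$,
\[
\Hom(Q_\rho M',\Gamma_x\odot Q_\rho M)\cong H^0(X,\Gamma_x\otimes\mathbf{R}\mathcal{H}om(M',M)).
\]
As $\Gamma_x$ has finite Tor dimension, the right side is $\Hom(M',\Gamma_x\otimes M)$. So the unit $\Gamma_x\odot Q_\rho M\to Q_\rho(\Gamma_x\otimes M)$ is an isomorphism. Its target lies in $\cK_x$, and the first claim follows by compact generation.

Taking $M=\cO_{\overline{\{x\}}}$ shows that $Q_\rho k(x)\in\Gamma_x\odot\cK$. The maps $\cO_X\leftarrow\RG_{\overline{\{x\}}}\cO_X\to\Gamma_x$ become invertible after tensoring with $\Gamma_x$. So they act invertibly on $Q_\rho k(x)$, and hence on $\cK_x$. With \eqref{eq:tensor}, this gives the second claim. For the last, note that $F\odot A\cong(F\otimes\Gamma_x)\odot A$ and $F\otimes\Gamma_x\in\Loc(\Gamma_x)$.
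\end{proof}

\begin{lemma}\label{lem:operators}
Suppose that $R=\widehat\cO_{X,x}$ is a complete intersection of codimension $c$ with residue field $k$. There are natural transformations $t_1,\dots,t_c\colon\mathrm{id}\to[2]$ on $\cK_x$, commuting with the shift, such that:
\begin{enumerate}
\item each $t_i$ induces zero on cohomology
\item $\Ext^*_R(k,k)$ is a finitely generated $k[t_1,\dots,t_c]$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
We dualize Eisenbud's construction \cite{Eis80}. Write $R=P/(f_1,\dots,f_c)$, with $P$ complete regular local and $f_1,\dots,f_c$ a regular sequence. Let $(J,d)$ be a complex of torsion injective $R$-modules. Let $\tilde J^n$ be the injective hull of $J^n$ over $P$. Then $J^n$ is the submodule of $\tilde J^n$ killed by all $f_j$. Extend $d$ to a $P$-linear map $\tilde d$ on $\tilde J$.

The Koszul cohomology of $\tilde J^n$ on $f_1,\dots,f_c$ vanishes in positive degrees. So for $z\in J^n$ and $1\leq i\leq c$ there is $w\in\tilde J^n$, unique modulo $J^n$, with $f_jw=\delta_{ij}z$ for all $j$. Set $t_i(z)=\tilde d^2w$. This is well defined and lies in $J^{n+2}$, because $\tilde d^2$ vanishes on $J$. Moreover, $t_i(dz)=\tilde d^3w=d\,t_i(z)$.

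Let $u\colon J\to J'$ be a chain map with an extension $\tilde u$. The map $g=\tilde d\tilde u-\tilde u\tilde d$ vanishes on $J$, and $\tilde d^2\tilde u-\tilde u\tilde d^2=\tilde dg+g\tilde d$. So $z\mapsto g(w)$ is a homotopy between $t_iu$ and $ut_i$. This proves naturality and independence of the choices. Compatibility with the shift is clear, and the $t_i$ commute with each other by naturality.

If $dz=0$, then $\tilde dw\in J$, and so $t_i(z)=d(\tilde dw)$ is a boundary. This is (1). On the Matlis dual of a minimal free resolution of $k$, the $t_i$ are dual to Eisenbud's operators. So (2) is Gulliksen's finiteness theorem \cite[Theorem 9.1.4]{Avr98}.
\end{proof}

\subsection{Result}

The next proof uses Koszul objects in the manner of \cite{BIK08}.

\begin{proposition}\label{prop:gluing}
Let $X$ be a local complete intersection and $\cA$ be a cocomplete $\odot$-preaisle of $\cK$. Then $LE[n]\in\cA$ for all $E\in\cA$ and $n\in\ZZ$.
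\end{proposition}

\begin{proof}
The subcategory $\cA_\infty=\bigcap_n\cA[n]$ is localizing, and we must show that it contains $LE$. By Lemma~\ref{lem:local_global}, it suffices to treat each $\Gamma_x\odot LE$. Fix $x$, and use the notation of Lemma~\ref{lem:operators}. Put $J_0=\Gamma_x[h(x)]\odot E\in\cA\cap\cK_x$. We need $LJ_0\in\cA_\infty$.

Let $J_i$ be the cone of $t_i\colon J_{i-1}\to J_{i-1}[2]$. Each $J_i$ lies in $\cA\cap\cK_x$. Define $K_0,\dots,K_c$ in the same way, starting from $K_0=Q_\rho k(x)$. By naturality, every $t_i$ is nilpotent on $J_c$ and on $K_c$.

First, we show that $A=LJ_c$ is zero. By Lemma~\ref{lem:Kx}, $A\in\cK_x$. The $t_i$ are nilpotent on $A$, by naturality and the universal property of $J_c\to A$. If $A\neq0$, then $\Hom^*(K_0,A)\neq0$. A nilpotent operator on a nonzero graded group is not bijective, so induction on $i$ gives $\Hom^*(K_c,A)\neq0$.

On the other hand, $K_c$ is a bounded below complex of injectives with cohomology of finite total length. By Lemma~\ref{lem:operators}(2), $\Ext^*_R(k,K_c)$ is finitely generated over $R[t_1,\dots,t_c]$. The $t_i$ act nilpotently, so it is bounded. Thus $K_c$ has finite injective dimension. Since $R$ is Gorenstein, $K_c$ is an injective resolution of a bounded complex $F$ of finite free $R$-modules. The cone of $F\to K_c$ is bounded below and acyclic, so all its maps to complexes of injectives are null homotopic. Hence $\Hom^*(K_c,A)=H^*\Hom_R(F,A)$, which vanishes because $A$ is acyclic. Therefore $LJ_c=0$.

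Next, assume that $LJ_i\in\cA_\infty$ for some $i\geq1$. Let $H$ be the homotopy colimit of
\[
J_{i-1}\xrightarrow{t_i}J_{i-1}[2]\xrightarrow{t_i}J_{i-1}[4]\to\cdots.
\]
Then $H\in\cA$ and $H\cong H[2]$, so $H\in\cA_\infty$. By Lemma~\ref{lem:operators}(1), $H$ is acyclic, and so $LH\cong H$. The cone of $J_{i-1}\to H$ belongs to $\Loc(J_i)$, and $L$ maps this subcategory into $\cA_\infty$. It follows that $LJ_{i-1}\in\cA_\infty$. Descending induction gives $LJ_0\in\cA_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lci}]
Let $X$ be a local complete intersection and $\cA$ be a cocomplete $\odot$-preaisle. By Proposition~\ref{prop:gluing} and \eqref{eq:triangle}, both $L$ and $Q_\lambda Q$ preserve $\cA$. In particular, every $\odot$-aisle is glued.

It follows that $\cU=Q\cA$ is the preimage of $\cA$ under $Q_\lambda$, so it is a cocomplete $\otimes$-preaisle. By Proposition~\ref{prop:gluing}, $\cL=\cA\cap\Sqc(X)$ is localizing. It is a submodule, because $\Dqc^{\leq0}(X)$ generates $\Dqc(X)$ as a localizing subcategory. The triangle \eqref{eq:triangle} gives
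\begin{equation}\label{eq:glued}
\cA=\{E\in\cK\mid QE\in\cU\text{ and }LE\in\cL\}.
\end{equation}
For any pair $(\cU,\cL)$, the right side of \eqref{eq:glued} is a cocomplete $\odot$-preaisle which gives back that pair. This establishes the order isomorphism.

Conversely, assume that every $\odot$-aisle is glued. For $M\in\Dcoh(X)$, the $\odot$-aisle generated by $Q_\rho M$ then contains $Q_\lambda M$. By \cite[Lemma 6.10]{HLLP26}, this says that $M$ is $t$-$\otimes$-proxy small. By \cite[Proposition 1.2]{HLLP26}, a Noetherian scheme on which this holds for every $M$ is a local complete intersection.
\end{proof}

\section{Classification}

It remains to make the second component in Theorem~\ref{thm:lci} explicit. Let $R$ be a quotient of a regular local ring by a regular sequence. Stevenson proved that the localizing subcategories of $\Sqc(\Spec R)$ correspond, by support, to the subsets of $\coprod_{\mathfrak p}\mathbb P^{c(\mathfrak p)-1}_{k(\mathfrak p)}$ \cite[Corollary 10.5]{Ste14}. We apply this one point at a time.

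\begin{lemma}\label{lem:stevenson}
Let $X$ be a local complete intersection. The localizing submodules of $\Sqc(X)$ correspond bijectively to the subsets of $\coprod_{x\in X}\mathbb P^{c(x)-1}_{k(x)}$. Each of them is generated by a set of objects.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:local_global} and~\ref{lem:Kx}, $\cL\mapsto(\cL\cap\cK_x)_x$ is a bijection onto the families of localizing subcategories $\cL_x\subseteq\Sqc(X)\cap\cK_x$. Its inverse sends a family to the subcategory of those $A\in\Sqc(X)$ with $\Gamma_x\odot A\in\cL_x$ for all $x$.

The category $\Sqc(X)\cap\cK_x$ is the part of $\Sqc(\Spec\widehat\cO_{X,x})$ supported at the closed point. By Stevenson's theorem, its localizing subcategories correspond to the subsets of $\mathbb P^{c(x)-1}_{k(x)}$. In particular they form a set, so each of them is generated by a set. The same then holds for $\cL$, which is generated by the $\cL_x$.
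\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Let $\cA$ correspond to $(\cU,\cL)$ under Theorem~\ref{thm:lci}. We check that $\cA$ is an aisle if, and only if, $\cU$ is. By Lemma~\ref{lem:stevenson}, $\cL$ is an aisle of $\Sqc(X)$. If $\cU$ is an aisle, then \eqref{eq:glued} is the aisle of the glued $t$-structure \cite[1.4.10]{BBD82}. Conversely, if the inclusion of $\cA$ has a right adjoint $\tau$, then $Q\tau Q_\rho$ is right adjoint to the inclusion of $\cU$, since $Q_\lambda\cU\subseteq\cA$.

The shift $\cA[n]$ corresponds to $(\cU[n],\cL)$. So two $\odot$-aisles are equivalent exactly when their first components are equivalent and their second components are equal. Now apply Theorem~\ref{thm:main}(3) and Lemma~\ref{lem:stevenson}.
\end{proof}

\begin{example}
Let $R$ be an Artinian local complete intersection of codimension $c$ with residue field $k$. By Theorem~\ref{thm:main}, a cocomplete preaisle of $D(R)$ is determined by its perversity, so there is no need to pass to equivalence classes. Every cocomplete preaisle of $K(\Inj R)$ is an aisle, and the lattice of all $t$-structures on $K(\Inj R)$ is
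\[
(\ZZ\cup\{\pm\infty\})\times\{\text{subsets of }\mathbb P^{c-1}_k\}.
\]
\end{example}

\begin{thebibliography}{HHLG26}

\bibitem[AR94]{AR94} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, 1994.

\bibitem[AJS03]{AJS03} L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez, and M.~J.~Souto Salorio, \emph{Construction of $t$-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem[AJS04]{AJS04} L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez, and M.~J.~Souto Salorio, \emph{Bousfield localization on formal schemes}, J. Algebra 278 (2004).

\bibitem[AJS10]{AJS10} L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez, and M.~Saor\'in, \emph{Compactly generated $t$-structures on the derived category of a Noetherian ring}, J. Algebra 324 (2010).

\bibitem[Avr98]{Avr98} L.~L.~Avramov, \emph{Infinite free resolutions}, in Six lectures on commutative algebra, Progr. Math. 166, 1998.

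\bibitem[BBD82]{BBD82} A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100, 1982.

\bibitem[BIK08]{BIK08} D.~Benson, S.~B.~Iyengar, and H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[CG24]{CG24} C.~Casacuberta and J.~J.~Guti\'errez, \emph{Homotopy reflectivity is equivalent to the weak Vop\v{e}nka principle}, arXiv:2410.21244.

\bibitem[CGR14]{CGR14} C.~Casacuberta, J.~J.~Guti\'errez, and J.~Rosick\'y, \emph{Are all localizing subcategories of stable homotopy categories coreflective?}, Adv. Math. 252 (2014).

\bibitem[DS23]{DS23} U.~V.~Dubey and G.~Sahoo, \emph{Compactly generated tensor $t$-structures on the derived categories of Noetherian schemes}, Math. Z. 303 (2023).

\bibitem[DG02]{DG02} W.~G.~Dwyer and J.~P.~C.~Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. 124 (2002).

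\bibitem[Eis80]{Eis80} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem[ET01]{ET01} P.~C.~Eklof and J.~Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. 33 (2001).

\bibitem[FI03]{FI03} H.-B.~Foxby and S.~Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. 331 (2003).

\bibitem[HRS96]{HRS96} D.~Happel, I.~Reiten, and S.~O.~Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996).

\bibitem[HHLG26]{HHLG26} D.~Herbera, M.~Hrbek, and G.~Le Gros, \emph{Semi-Bousfield classes and nonmonotone perversities}, arXiv:2605.30262.

\bibitem[Hoc73]{Hoc73} M.~Hochster, \emph{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. 51 (1973).

\bibitem[HE71]{HE71} M.~Hochster and J.~A.~Eagon, \emph{Cohen--Macaulay rings, invariant theory, and the generic perfection of determinantal loci}, Amer. J. Math. 93 (1971).

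\bibitem[HLLP26]{HLLP26} M.~Hrbek, P.~Lank, G.~Le Gros, and S.~Pavon, \emph{Proxy smallness meets $t$-structures}, arXiv:2605.26057.

\bibitem[HN21]{HN21} M.~Hrbek and T.~Nakamura, \emph{Telescope conjecture for homotopically smashing $t$-structures over commutative noetherian rings}, J. Pure Appl. Algebra 225 (2021).

\bibitem[JR80]{JR80} M.~Jungerman and G.~Ringel, \emph{Minimal triangulations on orientable surfaces}, Acta Math. 145 (1980).

\bibitem[Kra05]{Kra05} H.~Krause, \emph{The stable derived category of a Noetherian scheme}, Compos. Math. 141 (2005).

\bibitem[Lur17]{Lur17} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Nee92]{Nee92} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31 (1992).

\bibitem[Nee21]{Nee21} A.~Neeman, \emph{The $t$-structures generated by objects}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[Nee24]{Nee24} A.~Neeman, \emph{Bounded $t$-structures on the category of perfect complexes}, Acta Math. 233 (2024).

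\bibitem[Pol19]{Pol19} J.~Pollitz, \emph{The derived category of a locally complete intersection ring}, Adv. Math. 354 (2019).

\bibitem[Prz14]{Prz14} A.~J.~Prze\'zdziecki, \emph{An almost full embedding of the category of graphs into the category of abelian groups}, Adv. Math. 257 (2014).

\bibitem[Rin76]{Rin76} C.~M.~Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra 41 (1976).

\bibitem[Sta10]{Sta10} D.~Stanley, \emph{Invariants of $t$-structures and classification of nullity classes}, Adv. Math. 224 (2010).

\bibitem[Ste14]{Ste14} G.~Stevenson, \emph{Subcategories of singularity categories via tensor actions}, Compos. Math. 150 (2014).

\bibitem[Tak23]{Tak23} R.~Takahashi, \emph{Classifying preaisles of derived categories of complete intersections}, arXiv:2309.06074.

\end{thebibliography}

\end{document}
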